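\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}

\title[Class number at most 2000 without a sieve]
{Imaginary quadratic fields of class number at most 2000, without zeros or a sieve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11R29; Secondary 11R11, 11E16}
\keywords{class number problem, imaginary quadratic fields, inert primes, Vandermonde determinant}

\begin{document}

\begin{abstract}
Kimura has shown that exactly $16{,}453{,}493$ imaginary quadratic fields have class number at most $2000$.
His proof uses a bound for real zeros of $L$-functions, certified by $314$ numerical inequalities, and a
sieve of the discriminants up to $1.65\cdot10^{15}$. We give a proof that needs neither. One square
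determinant and a count of lattice points in an ellipse show that $h(-d)>\sqrt d/(16\log d)$ for
$d\ge2^{40}$. The argument is elementary, and its constants can be checked by hand. The bound exceeds $2000$
from the point where the published class number tables end, so it reduces the theorem to those tables.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

To list the imaginary quadratic fields of class number at most $N$, one needs an explicit lower bound for the
class number and an enumeration of the discriminants that it leaves open. Watkins \cite{Wat} carried this out
for $N=100$, starting from the work of Goldfeld, Gross--Zagier and Oesterl\'e. In October 2026 OpenAI
\cite{OAI} excluded Landau--Siegel zeros by means of a determinant divisible by high powers of the inert
primes, and Kimura \cite{Kim} used this to reach $N=2000$. He made the bound for the zeros explicit, converted
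it into a lower bound for $L(1,\chi)$, and concluded that $h(-d)>2000$ for $d\ge1.61\cdot10^{15}$. The class
number tables of Mosunov and Jacobson \cite{MJ} stop at $2^{40}\approx1.1\cdot10^{12}$. He closed the gap with
a sieve program that examined about $1.55\cdot10^{14}$ values of $d$.

The argument of \cite{OAI} has been reworked several times, first by Banks \cite{Ban} and Kerr \cite{Ker}.
Green \cite{Gre} introduced derivatives, which allow one to stay inside the quadratic field, and van Dijk
\cite{vD} proved nonvanishing by reduction modulo one inert prime (see also \cite{Ste}). Guo \cite{Guo} made
this approach explicit for the zeros. Granville \cite[Cor.~3]{Gra} went directly from the inert primes to the
asymptotic bound $L(1,\chi)\ge(1-o(1))/(5\log d)$. To our knowledge, none of these elementary arguments has
been shown to reach the tables. We prove a bound that does.

\begin{theorem}\label{thm:bound}
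If $-d$ is a fundamental discriminant and $d\ge2^{40}$, then
\[
h(-d)>\frac{\sqrt d}{16\log d}.
\]
\end{theorem}

For the proof, give each prime $p$ with $\sqrt d<p\le d^4$ the weight $(\log p)/p$. The total weight is about
$3.5\log d$. A determinant shows that the inert primes carry at most about $2.26\log d$, so the split primes
carry more than $\log d$. Every split prime is a value of a reduced form, and there must be many forms to
supply so many values.

Together with the class numbers computed by others for $d<2^{40}$, this gives the main theorem of \cite{Kim}.
No lemma or proposition of that paper is used.

\begin{theorem}[{Kimura \cite[Thm.~2]{Kim}}]\label{thm:main}
The number of imaginary quadratic fields $K$ with $h_K\le2000$ is $16{,}453{,}493$. The maximum of $|d_K|$
over these fields is $1{,}062{,}350{,}083$, and the field attaining it has class number $1978$.
\end{theorem}

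The principles behind the determinant are not ours. The use of the Frobenius congruence is from \cite{OAI},
the derivatives and the row operations of Lemma~\ref{lem:lower} are as in \cite{Gre}, the reduction in
Lemma~\ref{lem:nonzero} is from \cite{vD}, and a rectangle of exponents appears in \cite[\S3]{Guo}. The plan of
comparing inert and split primes without mentioning zeros is that of \cite{Gra}. Our contribution lies in
three choices, which shorten the argument and bring the threshold down to $2^{40}$. We take exactly enough
points to make the matrix square. We discard the primes below $\sqrt d$, so that the same rows serve for every
prime. And we count split primes by reduced forms, which is efficient from $\sqrt d$ onwards.

Sections~\ref{sec:inert} and~\ref{sec:split} contain the whole proof of Theorem~\ref{thm:bound}.
Section~\ref{sec:tables} states what we take from the tables. Section~\ref{sec:results} deduces
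Theorem~\ref{thm:main} and compares the proof with the earlier ones.

\subsection*{Notation}
We write $-d=d_K$ for the discriminant of an imaginary quadratic field $K$, $h=h(-d)=h_K$ for its class
number, and $\ell=\log d$. A prime $p$ is \emph{split}, \emph{ramified} or \emph{inert} when the Kronecker
symbol $\bigl(\frac{-d}p\bigr)$ is $1$, $0$ or $-1$. Let $S_+$, $S_0$, $S_-$ be the sums of $(\log p)/p$ over
the primes of these three kinds in the interval $\sqrt d<p\le d^4$. In Sections~\ref{sec:inert}
and~\ref{sec:split} we assume $d\ge2^{40}$, so that $\sqrt d\ge2^{20}$ and $\ell>27.7$.

About the distribution of primes we need only the elementary estimates of Chebyshev \cite[Thm.~415]{HW} and
Mertens \cite{Mer}: for $x\ge3$,
\begin{equation}\label{eq:primes}
\sum_{p\le x}\log p\le x\log4,\qquad\Bigl|\sum_{p\le x}\frac{\log p}p-\log x\Bigr|\le2.
\end{equation}

\section{An explicit bound for the inert primes}\label{sec:inert}

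Let $\OO=\Z[\sqrt{-d}]\subset\mathbb C$. If $p$ is an odd inert prime, then $\OO/p\OO$ is a field. Moreover
$(-d)^{(p-1)/2}\equiv-1\pmod p$ by Euler's criterion, and so
\begin{equation}\label{eq:frob}
\alpha^p\equiv\bar\alpha\pmod{p\OO}\qquad(\alpha\in\OO).
\end{equation}

\subsection{The determinant}\label{sec:det}
Suppose in this subsection that the interval $(d^2,d^4]$ contains an inert prime, and let $q$ be the largest
one. Put
\[
k=\lceil q/\sqrt d\,\rceil,\qquad m=1000k,\qquad W=mq^2/2.
\]
Since $\sqrt d\ge2^{20}$ and $q>2^{80}$, we have
\begin{equation}\label{eq:m}
m+4\le\frac{1000q}{2^{20}}+1004<\frac q{1000}.
\end{equation}

Let $U=\lceil q^{1/2}d^{1/4}\rceil$. Write each of the integers $0,1,\dots,q-1$ as $u+Uv$ with $0\le u<U$,
and let $\Omega$ be the set of the corresponding $q$ numbers $u+v\sqrt{-d}$. They are distinct modulo $q\OO$,
because $0\le u,v<q$. Both $u^2$ and $dv^2$ are less than $q\sqrt d\le d^{9/2}$, so
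\[
|\alpha|\le R:=\sqrt2\,d^{9/4}\qquad(\alpha\in\Omega).
\]

Let $\partial=\partial/\partial X$. To a polynomial $f\in\Z[X,Y]$ we attach the row vector
\[
[f]=\bigl((\partial^jf)(\alpha,\bar\alpha)\bigr)_{\alpha\in\Omega,\ 0\le j<m}\in\OO^{qm}.
\]
The rows $[X^aY^b]$ with $0\le a<q$ and $0\le b<m$ form a square matrix. Let $\Delta\in\OO$ be its
determinant. Modulo $q$ it is a confluent Vandermonde determinant, which gives our first lemma.

\begin{lemma}\label{lem:nonzero}
We have $\Delta\ne0$.
\end{lemma}

\begin{proof}
We work over the field $\OO/q\OO$. There $\bar\alpha=\alpha^q$ and $\partial X^q=0$, so
$[X^aY^b]=[X^{a+qb}]$. The exponents $a+qb$ are $0,1,\dots,qm-1$, each occurring once. A linear relation among
the rows would therefore give a nonzero polynomial in $X$ of degree less than $qm$ whose derivatives of orders
$0,\dots,m-1$ vanish at $q$ distinct points. As $m<q$, each of these points would be a zero of multiplicity at
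least $m$, which is impossible.
\end{proof}

\begin{lemma}\label{lem:upper}
We have $\log|\Delta|\le W(2.254\,\ell+0.35)$.
\end{lemma}

\begin{proof}
The entry in row $(a,b)$ and column $(\alpha,j)$ is $a(a-1)\cdots(a-j+1)\,\alpha^{a-j}\bar\alpha^b$ if
$j\le a$, and $0$ otherwise. Its absolute value is at most $q^jR^{a+b-j}$. In each term of the expansion of
$\Delta$ we have $\sum a\le W$ and $\sum b=\sum j\le qm^2/2$. Hence $|\Delta|\le(qm)!\,q^{qm^2/2}R^W$. Since
$(qm)!\le q^{2qm}$, it follows that
\[
\log|\Delta|\le W\Bigl(\log R+\frac{m+4}q\log q\Bigr).
\]
Here $\log R<2.25\,\ell+0.35$, and the second term in the bracket is at most $0.004\,\ell$ by \eqref{eq:m}
and $q\le d^4$.
\end{proof}

\begin{lemma}\label{lem:lower}
We have $\log|\Delta|\ge0.999\,W(S_--\log4)$.
\end{lemma}

\begin{proof}
Let $p$ be a prime counted in $S_-$; then $\sqrt d<p\le q$. For $0\le a<q$ write $a=cp+r$ with $0\le r<p$, and
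note that $c\le k$. For all $a$ and all $b<999k$, replace the row $[X^aY^b]$ by
\begin{equation}\label{eq:row}
[X^r(X^p-Y)^cY^b].
\end{equation}
This adds to it integer multiples of the rows $[X^{a-ip}Y^{b+i}]$ with $1\le i\le c$. These are rows of the
original matrix, since $b+i<m$, and they have a smaller exponent of $X$. So the change is unitriangular and
preserves $\Delta$.

By \eqref{eq:frob} and $\partial(X^p-Y)=pX^{p-1}$, the polynomial $X^p-Y$ and all its $X$-derivatives take
values in $p\OO$ at the points $(\alpha,\bar\alpha)$. By the product rule, the row \eqref{eq:row} is divisible
by $p^c$. As $a$ runs from $0$ to $q-1$, its mean is $(q-1)/2$ and the mean of $r$ is at most $(p-1)/2$, so
the mean of $c$ is at least $(q-p)/(2p)$. Therefore $\Delta\in p^{e_p}\OO$, where
\[
e_p=999k\sum_{0\le a<q}\Bigl\lfloor\frac ap\Bigr\rfloor\ge999k\,\frac{q(q-p)}{2p}
=0.999\,W\Bigl(\frac1p-\frac1q\Bigr).
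\]
The integers $p^{e_p}$ are pairwise coprime, so their product divides $\Delta$ in $\OO$. The quotient is
nonzero by Lemma~\ref{lem:nonzero}, and hence has absolute value at least $1$. Thus
$\log|\Delta|\ge\sum_pe_p\log p$, and the first estimate in \eqref{eq:primes}, with $x=q$, completes the
proof.
\end{proof}

\subsection{The explicit inequality}

\begin{proposition}\label{prop:inert}
We have $S_-\le2.26\,\ell+2$.
\end{proposition}

\begin{proof}
If $(d^2,d^4]$ contains no inert prime, then $S_-\le2\ell+2$ by \eqref{eq:primes}. Otherwise
Lemmas~\ref{lem:upper} and~\ref{lem:lower} give
\[
S_-\le\frac{2.254\,\ell+0.35}{0.999}+\log4<2.26\,\ell+2.\qedhere
\]
\end{proof}

\section{From the inert primes to class numbers}\label{sec:split}

We use two classical facts about binary quadratic forms (see \cite[\S2]{Cox} and \cite[Ch.~6]{Dav}). There are
$h$ reduced positive definite forms $Q(u,v)=Au^2+Buv+Cv^2$ of discriminant $-d$, and each has
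$0<A\le\sqrt{d/3}$. Since $d>4$, a split prime has in all exactly four representations by these forms, hence
two when $(u,v)$ and $(-u,-v)$ are identified.

\begin{lemma}\label{lem:count}
For $t>0$, the number of split primes $p\le t$ is at most
\[
F(t)=h\Bigl(1+\frac{2t}{\sqrt d}\Bigr).
\]
\end{lemma}

\begin{proof}
It suffices to show that each reduced form $Q$ takes a prime value $\le t$ on at most $2+4t/\sqrt d$ pairs
$\pm(u,v)$. The only possible pair with $v=0$ is $\pm(1,0)$. For the others we may take $v\ge1$. The identity
$4AQ(u,v)=(2Au+Bv)^2+dv^2$ shows that $v\le V:=2\sqrt{At/d}$, and that for given $v$ the integer $u$ lies in an
interval of length $\sqrt{d(V^2-v^2)}/A$. This length decreases with $v$, so the number of pairs with $v\ge1$
is at most
\[
V+\frac{\sqrt d}A\int_0^V\sqrt{V^2-v^2}\,dv=V+\frac{\pi t}{\sqrt d}.
\]
Finally, $V\le1+V^2/4\le1+t/\sqrt{3d}$ and $\pi+1/\sqrt3<4$.
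\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
By \eqref{eq:primes}, $S_++S_0+S_-\ge3.5\,\ell-4$. The ramified primes divide $d$, so
$S_0\le\ell/\sqrt d<0.1$. With Proposition~\ref{prop:inert} and $\ell>27.7$ this gives
\begin{equation}\label{eq:split}
S_+>1.24\,\ell-6.1>\ell.
\end{equation}
On the other hand, put $y=\sqrt d$, $x=d^4$ and $g(t)=(\log t)/t$. The function $g$ decreases on $[y,x]$, so
partial summation and Lemma~\ref{lem:count} give
\begin{align*}
S_+&\le F(x)g(x)-\int_y^xF(t)g'(t)\,dt=F(y)g(y)+\int_y^xF'(t)g(t)\,dt\\
&=\frac h{\sqrt d}\Bigl(\frac{3\ell}2+16\ell^2-\frac{\ell^2}4\Bigr)\le\frac{16h\ell^2}{\sqrt d}.
\end{align*}
Comparing this with \eqref{eq:split}, we obtain $h>\sqrt d/(16\ell)$.
\end{proof}

\section{Small discriminants: the existing tables}\label{sec:tables}

The number $16{,}453{,}493$ has to come from an enumeration. We quote two computations, both unconditional
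and both independent of \cite{Kim}.

\begin{proposition}[computation]\label{prop:tables}
Let $-d$ run over the negative fundamental discriminants.
\begin{enumerate}
\item[(a)] \textup{(Platt and Trudgian \cite[\S\S3.1, 4.2]{PT})} Exactly $16{,}453{,}493$ values
$d\le10^{10}$ satisfy $h(-d)\le2000$, and the largest is $1{,}062{,}350{,}083$.
\item[(b)] \textup{(Tables of Mosunov and Jacobson \cite{MJ,LMFDB})} We have $h(-d)>2000$ for
$10^{10}<d<2^{40}$, and $h(-1{,}062{,}350{,}083)=1978$.
\end{enumerate}
\end{proposition}

Part (a) was obtained by counting reduced forms. The tables in (b) give $h(-d)$ for every $d<2^{40}$, so they
contain (a) as well. The inequality in (b) holds with a wide margin. It follows from $\pi h/\sqrt d>0.063$,
whereas the least value of $L(1,\chi)=\pi h/\sqrt d$ met in the study of Littlewood's bounds in
\cite[\S7]{MJ} is about $0.17$.

We have not repeated these computations. We take the statement of (a) from \cite[\S6.1]{Kim}, and we quote the
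figure $0.17$ from memory. Every assertion of Proposition~\ref{prop:tables} is confirmed by Kimura's own
computations below $2^{40}$ \cite[\S\S4, 5.4]{Kim}.

\section{Results and comparisons}\label{sec:results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The function $\sqrt d/\log d$ increases for $d>e^2$. So for $d\ge2^{40}$, Theorem~\ref{thm:bound} and
$\log2<0.7$ give
\[
h(-d)>\frac{2^{20}}{640\log2}>\frac{1{,}048{,}576}{448}>2340.
\]
Hence a field with $h\le2000$ has $d<2^{40}$, and Proposition~\ref{prop:tables} gives the number of these
fields, the largest $d$, and its class number.
\end{proof}

\subsection{Comparisons}

\emph{Kimura.} Sections~\ref{sec:inert} and~\ref{sec:split} take the place of \cite[\S\S2, 3, 5]{Kim} and of
the results imported there from \cite{OAI}. The following are no longer needed: the biquadratic field and its
interpolation lemma; the expansion of $L'/L$ over the zeros; the $314$ certified inequalities; the passage from
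the zeros to $L(1,\chi)$; and the sieve, with its correctness proof and its program. The bound for real zeros
\cite[Thm.~1]{Kim} is bypassed, and we do not reprove it. Kimura observes \cite[Rem.~11]{Kim} that the
announced zero-free half-planes for Dirichlet $L$-functions would bring the threshold inside the tables.
Theorem~\ref{thm:bound} reaches the tables without them.

\emph{Guo.} The bound $(1-\beta)\log d>c$ for real zeros $\beta$ is proved in
\cite[Thm.~1.1, Rem.~1.2]{Guo} with $c=1/100$ and with $c=1/64$, and either can replace \cite[\S2]{Kim}. But
the method of \cite[\S3]{Kim} then gives at best $h\ge c\sqrt d/(\pi\log d)$. This is still below $2000$ at
$d=10^{14}$, so the sieve would remain. In the bound for the inert primes, our square matrix removes the
counting lemma of \cite[\S3.1]{Guo}, and the restriction to $p>\sqrt d$ removes the sums of truncated
exponents in \cite[\S3.4]{Guo}.

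\emph{Granville.} This is the closest argument. The inequality
\[
\sum_{p\le x,\ p\text{ inert}}\frac{\log p}p\le\frac12\log x+\frac14\log d+\log\log x+O(1),
\]
due to Barreto and van Dijk according to \cite[\S1.1]{Guo}, is proved in \cite[\S4]{Gra} with a triangle of
exponents and a nonzero minor of a larger matrix. The split primes are then counted by the hyperbola method and
the P\'olya--Vinogradov inequality, and the error terms are left unspecified. That count is used only for
$p>d(\log d)^5$. At $d=2^{40}$, the primes between $\sqrt d$ and that point have weight about $30$, more than
the entire lower bound \eqref{eq:split}. Lemma~\ref{lem:count} recovers this weight, and it needs neither
character sums nor the class number formula.

\section{Contributions of AI}

This paper was written by an AI system, and its proofs have not been formally verified. The works
\cite{Gre,vD,Ste} are credited on the basis of the accounts in \cite{Guo,Gra}; no result from them is assumed.

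\section*{Data and code availability}

No code was written for this paper. The tables of \cite{MJ} can be downloaded from \cite{LMFDB}, and the list
of the fields in Theorem~\ref{thm:main} accompanies \cite{Kim}.

\begin{thebibliography}{LMFDB}

\bibitem[Ban26]{Ban} W.~D. Banks, \emph{On the OpenAI proof that Landau--Siegel zeros do not exist},
arXiv:2610.15483 (2026).

\bibitem[Cox13]{Cox} D.~A. Cox, \emph{Primes of the form $x^2+ny^2$}, 2nd ed., Wiley, 2013.

\bibitem[Dav00]{Dav} H.~Davenport, \emph{Multiplicative number theory}, 3rd ed., Springer, 2000.

\bibitem[Gra26]{Gra} A.~Granville, \emph{Consequences of ``No Siegel zeros''}, arXiv:2611.40179 (2026).

\bibitem[Gre26]{Gre} B.~Green, \emph{On Landau--Siegel zeros}, hexagon:2610.00311v2 (2026).

\bibitem[Guo26]{Guo} V.~Z. Guo, \emph{An explicit elementary proof of no Landau--Siegel zeros},
arXiv:2610.30476 (2026).

\bibitem[HW79]{HW} G.~H. Hardy and E.~M. Wright, \emph{An introduction to the theory of numbers}, 5th ed.,
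Oxford University Press, 1979.

\bibitem[Ker26]{Ker} B.~Kerr, \emph{A simpler proof that there are no Landau--Siegel zeros},
arXiv:2610.21099 (2026).

\bibitem[Kim26]{Kim} I.~Kimura, \emph{Imaginary quadratic fields of class number at most 2000},
arXiv:2610.21511 (2026).

\bibitem[LMFDB]{LMFDB} The LMFDB Collaboration, class groups of imaginary quadratic fields,
\url{https://www.lmfdb.org/NumberField/QuadraticImaginaryClassGroups}.

\bibitem[Mer74]{Mer} F.~Mertens, \emph{Ein Beitrag zur analytischen Zahlentheorie}, J. Reine Angew. Math.
\textbf{78} (1874), 46--62.

\bibitem[MJ16]{MJ} A.~S. Mosunov and M.~J. Jacobson, Jr., \emph{Unconditional class group tabulation of
imaginary quadratic fields to $|\Delta|<2^{40}$}, Math. Comp. \textbf{85} (2016), 1983--2009.

\bibitem[OAI26]{OAI} OpenAI, \emph{Uniform exclusion of Landau--Siegel zeros}, preprint, 1 October 2026,
\url{https://github.com/openai/math}.

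\bibitem[PT26]{PT} D.~Platt and T.~Trudgian, computation of $h(-d)$ for $d\le10^{10}$ (2026), as cited in
\cite[\S6.1]{Kim}.

\bibitem[Ste26]{Ste} \emph{Landau--Siegel zeros and a Stepanov-type nonvanishing lemma}, version 2,
21 October 2026, \url{https://jacobpescador.github.io/ai-math/papers/landau-siegel-stepanov/}.

\bibitem[vD26]{vD} van Dijk, \emph{A Frobenius determinant proof of the non-existence of Landau--Siegel
zeros}, hexagon:2610.00409v2 (2026).

\bibitem[Wat04]{Wat} M.~Watkins, \emph{Class numbers of imaginary quadratic fields}, Math. Comp. \textbf{73}
(2004), 907--938.

\end{thebibliography}
\end{document}
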